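\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfGd}{\mathbf G^{(d)}}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
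\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the effective spectral theory\\ for high-dimensional mixture models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider matrices $\frac1n\sum_\ell D_{\ell\ell}Y_\ell Y_\ell^\top$, where the $Y_\ell\in\R^d$ are drawn from a Gaussian mixture and each weight $D_{\ell\ell}$, of either sign, depends on finitely many projections of $Y_\ell$. Ben Arous, Gheissari, Huang and Jagannath determined their limiting bulk spectrum, outlier eigenvalues and outlier eigenvectors when $n$ and $d$ grow proportionally. We give a short, self-contained proof of their theorem.

The proof writes down an approximate inverse of the noise block, as a truncated geometric series in Hermite creation operators, and bounds its error with one commutation relation. This single estimate gives the bulk law, the absence of noise eigenvalues in every spectral gap, and the outlier equations. No local law, no theorem on the absence of outliers, and no comparison with a free operator is used. The argument also allows the weights to vanish, and it covers outliers at the origin.
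\end{abstract}

\section{Introduction}

\subsection{Background}
Which eigenvalues of the Hessian of an empirical risk separate from the others, and where do their eigenvectors point? Experiments on neural networks show a bulk together with a few outliers that reflect the classes in the data \cite{SBL,Papyan}. Ben Arous, Gheissari, Huang and Jagannath \cite{BGHJ} gave an exact form of this picture for Gaussian mixtures. They showed that the bulk, the outliers and their eigenvectors are described by finite-dimensional equations, which involve the parameters only through a Gram matrix of fixed size.

Similar matrices arise as spectral estimators. Their top eigenvalues were analyzed by Lu and Li \cite{LL} and Mondelli and Montanari \cite{MM} for single-index models, and by Kova\v{c}evi\'c, Zhang and Mondelli \cite{KZM} for multi-index models. More recently, Krzakala, Mergny and Piccolo \cite{KMP} treated the top eigenvalue for matrix-valued weights, P\'ech\'e \cite{Peche} treated positive radial weights, and Montanari and Wang \cite{MW} studied the Hessian along gradient descent.

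The usual first step is to split off the directions on which the weights depend. This leaves a noise block $H=WTW^\top$, with $W$ Gaussian and $T$ diagonal and independent of $W$. The difficulty is to show that $H$ has no eigenvalues in the gaps of its limiting spectrum, and to compute its resolvent there. In \cite{BGHJ} this is done by adapting to signed weights the proofs of the theorem of Bai and Silverstein \cite{BS98} and of the anisotropic local law of Knowles and Yin \cite{KY}. The same two results are used in \cite{Peche}. At the upper edge, \cite{KMP} uses instead the comparison theorem of Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSV}, followed by an analysis of the resulting free operator.

\subsection{Our contributions}
Let $Y_1,\dots,Y_n\in\R^d$ be independent samples from a $k$-component mixture,
\[
Y_\ell=\mu_{J_\ell}+\lambda^{-1/2}Z_\ell,\qquad Z_\ell\sim\cN(0,I_d),
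\]
where the hidden label $J_\ell\in[k]$ has a fixed law and is independent of $Z_\ell$. Let $\bfx\in\R^{d\times\cC}$ be a deterministic parameter. If a loss depends on a sample only through its label and $\bfx^\top Y_\ell$, then each block of its empirical Hessian, and of the empirical second moment matrix of its gradient, has the form
\begin{equation}\label{eq:M}
M=\frac1nADA^\top,\qquad A=[Y_1\cdots Y_n],\qquad D=\diag(D_{\ell\ell}).
\end{equation}
We prove the main theorem of \cite{BGHJ} on these matrices (Theorems 1.10--1.12 there, restated with another scaling as Theorem 2.1) without any of the results above. The proof has three steps.
\begin{itemize}
\item On Hermite polynomials, multiplication by the $N\times n$ matrix $W$ splits as $W=U+V^*$, where $U$ and $V$ raise the degree. In degree $m$, the operators $U^*\Gamma U$ and $V^*\Gamma V$ are within $m\|\Gamma\|/N$ of the scalar $\frac1N\Tr\Gamma$: Lemma~\ref{lem:ccr}.
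\item If they were exactly scalar, a geometric series would invert $H-\zeta$ for $\zeta$ off the limiting spectrum. Truncating this series gives a matrix $P$ with $\E\|(H-\zeta)P-I\|_F^2=O(1/N)$: Proposition~\ref{prop:inverse}.
\item A matrix close to $I$ in Frobenius norm is invertible, so $\zeta$ is not an eigenvalue of $H$. The constant term of the same series gives the bulk and outlier equations.
\end{itemize}
Interior gaps and weights of both signs need no separate treatment. Apart from textbook linear algebra, complex analysis and probability, we use only Nelson's hypercontractive inequality, whose role is to make the convergence almost sure.

Our statements differ from those of \cite{BGHJ} in three ways. We allow the weights to have mass at zero, and we obtain the norm of the projected eigenvector also for an outlier at zero. Finally, for Gram matrices that converge without being constant, we state a continuity condition that is used implicitly in \cite{BGHJ}. It is automatic unless the limiting Gram matrix is singular and the weight function is discontinuous, and in that case the result can be false without it; see Remark~\ref{rem:c}.

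Several ingredients are due to others. The splitting of a Gaussian matrix into creation and annihilation parts, with the commutation relation used to control products such as $V^*\Gamma V$ in low degree, is the method of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}, who apply it to bound norms. Lemma~\ref{lem:ccr} is an instance of their computation. Geometric series of creation operators were used on the full Fock space, where the corresponding relations are exact, by Haagerup \cite{Haagerup} and Lehner \cite{Lehner}. They are analogous to the non-backtracking expansions of \cite{BC}. Second moments of holomorphic functions were used to exclude outliers of non-Hermitian matrices in \cite{BCG}. The deterministic part of Lemma~\ref{lem:stable} is due to Silverstein and Choi \cite{SC}, and the reduction to a Schur complement follows \cite{LL,MM,KZM,BGHJ}. What appears to be new is the use of the truncated series as an approximate inverse of the finite random matrix, which reaches the interior gaps and the resolvent at once.

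\subsection{Logistic regression for Gaussian mixtures}\label{sec:logistic}
The main example in \cite{BGHJ} is the following. Each hidden label $j$ is assigned a class $c(j)\in[\cC]$, and the loss of a sample is $-\log\varphi_{c(J_\ell)}(\bfx^\top Y_\ell)$, where $\varphi_\alpha(a)=e^{a_\alpha}/\sum_\gamma e^{a_\gamma}$. The $(\alpha,\alpha)$-blocks of the Hessian and of the gradient second moment matrix are of the form \eqref{eq:M}, with respective weights
\begin{equation}\label{eq:logistic}
D_{\ell\ell}=[\varphi_\alpha(1-\varphi_\alpha)](\bfx^\top Y_\ell)
\qquad\text{and}\qquad
D_{\ell\ell}=\big(\mathbf 1\{c(J_\ell)=\alpha\}-\varphi_\alpha(\bfx^\top Y_\ell)\big)^2 .
\end{equation}
We return to these matrices in Corollary~\ref{cor:logistic}.

\subsection{Effective spectral theory for matrices of the form \eqref{eq:M}}
Throughout, $k,\cC$ and $\lambda>0$ are fixed, and $n/d\to\phi\in(0,\infty)$ as $d\to\infty$. Almost sure statements hold for any coupling of the different dimensions. Put $q=\cC+k$ and $\bmu=(\mu_1,\dots,\mu_k)$. The \emph{summary statistic matrix} is
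\[
\bfGd=(\bfx,\bmu)^\top(\bfx,\bmu)\in\R^{q\times q}.
\]
Let $L$ be any deterministic $d\times q$ matrix with orthonormal columns such that $L^\top(\bfx,\bmu)=\sqrt{\bfGd}$. The polar decomposition provides one.

\begin{assumption}\label{ass:meas}
There are measurable functions $h_1,\dots,h_k:\R^q\to\R$ with $D_{\ell\ell}=h_{J_\ell}\big((\bfx,\bmu)^\top Y_\ell\big)$.
\end{assumption}

\begin{assumption}\label{ass:bdd}
The weights $D_{\ell\ell}$ are almost surely bounded by a constant independent of $d$.
\end{assumption}

For a positive semidefinite $\bfG\in\R^{q\times q}$, a hidden label $J$ and an independent $g\sim\cN(0,I_q)$, define
\[
r_\bfG=\sqrt\bfG\,e_{\cC+J}+\lambda^{-1/2}g,\qquad f_\bfG=h_J\big(\sqrt\bfG\,r_\bfG\big),
\]
where the $e_i$ are the coordinate vectors. Let $\rho_\bfG$ be the law of $f_\bfG$. The next two definitions are those of \cite{BGHJ}.

\begin{defn}
The \emph{effective bulk} $\nu_\bfG$ is the probability measure on $\R$ whose Stieltjes transform $S(z)=\int(x-z)^{-1}\nu_\bfG(dx)$ satisfies, on the upper half-plane $\C_+$,
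\begin{equation}\label{eq:bulk}
1+zS(z)=\phi\,\E\Big[\frac{S(z)f_\bfG}{\lambda\phi+S(z)f_\bfG}\Big].
\end{equation}
\end{defn}
This is a generalized Marchenko--Pastur law \cite{MP,SB}. We use nothing about it beyond its definition.

\begin{defn}
For bounded $f_\bfG$ and $z\in\C\setminus\supp\nu_\bfG$, let
\begin{equation}\label{eq:F}
F(z)=\lambda\phi\,\E\Big[\frac{f_\bfG}{\lambda\phi+S(z)f_\bfG}\,r_\bfG r_\bfG^\top\Big].
\end{equation}
The \emph{effective outliers} $\cZ_\bfG$ are the zeros of $\det(zI_q-F(z))$ in $\R\setminus\supp\nu_\bfG$, with multiplicity. The \emph{effective eigenvector equations} at $z\in\cZ_\bfG$ are
\begin{equation}\label{eq:evec}
(zI_q-F(z))u=0,\qquad |u|^2-u^\top F'(z)u-1=0 .
\end{equation}
\end{defn}
Lemma~\ref{lem:stable} shows that the denominator in \eqref{eq:F} stays away from zero, so $F$ is holomorphic. Write $\sigma^{(d)}$ for the spectrum of $M$, with multiplicity, and $\hat\nu^{(d)}$ for its empirical spectral measure.

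\begin{thm}[Bulk]\label{thm:bulk}
If Assumption~\ref{ass:meas} holds and $\bfGd=\bfG$ for all $d$, then $\hat\nu^{(d)}\to\nu_\bfG$ weakly almost surely.
\end{thm}

\begin{thm}[Outliers]\label{thm:outliers}
Suppose that Assumptions~\ref{ass:meas}--\ref{ass:bdd} hold and $\bfGd=\bfG$ for all $d$.
\begin{enumerate}
\item If $a<b$, $[a,b]\cap\supp\nu_\bfG=\emptyset$ and $a,b\notin\cZ_\bfG$, then almost surely, for all large $d$,
\[
|\sigma^{(d)}\cap[a,b]|=|\cZ_\bfG\cap[a,b]| .
\]
\item Let $z\in\cZ_\bfG$, and let $\delta>0$ be so small that $[z-\delta,z+\delta]$ contains no point of $\supp\nu_\bfG$ and no other point of $\cZ_\bfG$. Almost surely, both left-hand sides in \eqref{eq:evec} tend to zero at $u=L^\top v^{(d)}$, uniformly over unit eigenvectors $v^{(d)}$ of $M$ with eigenvalue in this interval. In particular, every limit point of $L^\top v^{(d)}$ solves \eqref{eq:evec}.
\end{enumerate}
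\end{thm}

Since the sequences $\bfx$ and $L$ are arbitrary, these theorems give the statements with probability $1-o(1)$ in \cite[Theorems 1.10--1.11]{BGHJ}. We now let the summary statistics vary with $d$.

\begin{assumption}\label{ass:conv}
As $d\to\infty$:
\begin{enumerate}
\item[(a)] $\frac1n\sum_\ell\delta_{D_{\ell\ell}}\to\rho_\bfG$ weakly almost surely;
\item[(b)] $\max_\ell\dist(D_{\ell\ell},\supp\rho_\bfG)\to0$ almost surely;
\item[(c)] $(f_{\bfGd},r_{\bfGd})\to(f_\bfG,r_\bfG)$ in law.
\end{enumerate}
\end{assumption}

\begin{thm}\label{thm:limit}
Suppose that $\bfGd\to\bfG$. The conclusion of Theorem~\ref{thm:bulk} holds under Assumptions~\ref{ass:meas} and~\ref{ass:conv}(a). The conclusions of Theorem~\ref{thm:outliers} hold under Assumptions~\ref{ass:meas}--\ref{ass:conv}.
\end{thm}

\begin{rem}\label{rem:c}
Theorem 1.12 of \cite{BGHJ} assumes (a) and a two-sided version of (b). Its proof also uses that $f_{\bfGd}\to f_\bfG$ in probability \cite[Lemma 2.19]{BGHJ}, which implies (c). Condition (c) is automatic if $\bfG$ is invertible or if the $h_j$ are continuous (Lemma~\ref{lem:check}), as they are in every application in \cite{BGHJ}. In general it does not follow from (a) and (b), and Section~\ref{sec:counter} shows that the outlier count can then fail.

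Without (c), the laws of $(f_{\bfGd},r_{\bfGd})$ are still tight. Along any subsequence on which they converge, our proof gives the conclusions of Theorem~\ref{thm:outliers}, with the expectation in \eqref{eq:F} taken under the limit law.
\end{rem}

\subsection{Applications}
The following recovers \cite[Theorems 1.3--1.4]{BGHJ}.

\begin{cor}\label{cor:logistic}
For either choice of weights in \eqref{eq:logistic}, the conclusions of Theorems~\ref{thm:bulk}--\ref{thm:outliers} hold whenever $\|\bfGd-\bfG\|=o(1/\log d)$.
\end{cor}

The theorems apply equally to the two-layer networks and multi-index models of \cite[Section 1.5]{BGHJ}. Since $D$ need not be invertible, Theorem~\ref{thm:outliers} also covers bounded weights that contain the derivative of a ReLU as a factor. These were excluded in \cite[Remark 1.14]{BGHJ}.

\section{Spectral theory through an approximate inverse}
In this section we prove Theorems~\ref{thm:bulk}--\ref{thm:limit}. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|X\|_p=(\E|X|^p)^{1/p}$. We abbreviate $\nu=\nu_\bfG$.

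We use the law of large numbers in the following form. If for each $d$ we average $n$ i.i.d.\ variables whose fourth moments are bounded uniformly in $d$, then the average minus its mean tends to zero almost surely. Indeed, its fourth moment is $O(n^{-2})$.

\subsection{Separating the weights from the noise}
The map $L^\top$ preserves the length of each column of $(\bfx,\bmu)$. These columns therefore lie in the range of $L$, and $(\bfx,\bmu)=L\sqrt{\bfGd}$. Hence, with $r_\ell=L^\top Y_\ell$, the pairs $(D_{\ell\ell},r_\ell)$ are i.i.d.\ copies of $(f_{\bfGd},r_{\bfGd})$. When $\bfGd=\bfG$, Assumption~\ref{ass:conv}(a) follows from the law of large numbers, and (b) and (c) are trivial. So it suffices to prove Theorem~\ref{thm:limit}.

Complete $L$ to an orthogonal matrix $[L\ L_\perp]$, let $N=d-q$, and set
\[
B=\sqrt{\lambda/N}\,L^\top A,\qquad W=\sqrt{\lambda/N}\,L_\perp^\top A,\qquad T=\frac{N}{\lambda n}D=\diag(t_1,\dots,t_n).
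\]
The $N\times n$ matrix $W$ has i.i.d.\ $\cN(0,1/N)$ entries and is independent of $(B,T)$. In the basis $[L\ L_\perp]$,
\begin{equation}\label{eq:block}
M=\begin{pmatrix}BTB^\top&\beta^\top\\ \beta&H\end{pmatrix},\qquad \beta=WTB^\top,\qquad H=WTW^\top .
\end{equation}
Let $R(z)=(H-z)^{-1}$. In terms of $t=f_\bfG/(\lambda\phi)$, $r=r_\bfG$ and $s=S(z)$, equations \eqref{eq:bulk} and \eqref{eq:F} read
\begin{equation}\label{eq:scaled}
z=-\frac1s+\phi\,\E\Big[\frac t{1+st}\Big],\qquad F(z)=\lambda\phi\,\E\Big[\frac t{1+st}\,rr^\top\Big].
\end{equation}

\subsection{The Stieltjes transform away from the support}
We use $s$, rather than $z$, as the spectral parameter. Define
\[
\Lambda(s)=T(I+sT)^{-1},\qquad \zeta(s)=-\frac1s+\frac1N\Tr\Lambda(s).
\]

\begin{defn}
For $\eta\in(0,1)$, a number $s\in\C$ is \emph{$\eta$-stable} if
\[
\eta\le|s|\le\eta^{-1},\qquad \min_\ell|1+st_\ell|\ge\eta,\qquad \frac{|s|^2}{N}\|\Lambda(s)\|_F^2\le1-\eta .
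\]
\end{defn}
The last condition will make our geometric series decay.

\begin{lem}\label{lem:stable}
Let $z\in\C_+$ under Assumption~\ref{ass:conv}(a), or let $z\in\R\setminus\supp\nu$ under Assumptions~\ref{ass:bdd} and~\ref{ass:conv}(a)--(b). Then $s=S(z)$ is nonzero, and $-1/s$ is outside the support of the law of $t$. Moreover, there is a deterministic $\eta>0$ such that, almost surely, $s$ is $\eta$-stable for all large $d$ and $\zeta(s)\to z$.
\end{lem}

\begin{proof}
Let $\kappa(s)=\phi\,\E|st/(1+st)|^2$. If $z\in\C_+$ then $s\in\C_+$, which gives the first assertion. Taking imaginary parts in the first equation of \eqref{eq:scaled},
\begin{equation}\label{eq:kappa}
1-\kappa(s)=|s|^2\,\frac{\Im z}{\Im s}>0 .
\end{equation}

Now let $z$ be real, so that $t$ is bounded. Approach a real point $z'$ near $z$ from $\C_+$. If $S(z')$ were zero, \eqref{eq:bulk} would give $1=0$ in the limit. So $S(z')\ne0$, and \eqref{eq:kappa} and Fatou's lemma give $\kappa(S(z'))\le1$. Since $S'>0$ on $\R\setminus\supp\nu$, the numbers $\omega=-1/S(z')$ fill a bounded open interval $\mathcal I$ that contains $-1/s$ but not $0$. Thus
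\[
\phi\,\E\Big[\frac{t^2}{(t-\omega)^2}\Big]\le1\qquad\text{for all }\omega\in\mathcal I .
\]
Integrate over $\omega\in\mathcal I$. As $\int_{\mathcal I}t^2(t-\omega)^{-2}d\omega=\infty$ whenever $t\in\mathcal I$, we get $\prob(t\in\mathcal I)=0$. This proves the first assertion. We may now approach $z$ vertically in \eqref{eq:scaled} and \eqref{eq:kappa}. So \eqref{eq:scaled} holds at $z$, and $1-\kappa(s)=s^2/S'(z)>0$.

In both cases, $|1+sx|$ is bounded below and $x/(1+sx)$ is bounded and continuous on a fixed closed set that eventually contains every $t_\ell$. This set is $\R$ in the first case and, by (b), a neighborhood of the support of $t$ in the second. By (a), $\frac{|s|^2}N\|\Lambda(s)\|_F^2\to\kappa(s)<1$ and $\zeta(s)\to z$.
\end{proof}

\subsection{A commutation estimate}
Let $\xi_{i\ell}=\sqrt N\,W_{i\ell}$, and let $\cH_m$ be the complex span of the products of Hermite polynomials in these standard Gaussian variables with total degree $m$. The derivative $\partial_{i\ell}=\partial/\partial\xi_{i\ell}$ maps $\cH_m$ to $\cH_{m-1}$. Its adjoint in $L^2$ is $\partial_{i\ell}^*=\xi_{i\ell}-\partial_{i\ell}$, which maps $\cH_m$ to $\cH_{m+1}$. We recall that
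\begin{equation}\label{eq:hermite}
\partial_{i\ell}\partial^*_{j\ell'}=\partial^*_{j\ell'}\partial_{i\ell}+\delta_{ij}\delta_{\ell\ell'},
\qquad
\sum_{i,\ell}\|\partial_{i\ell}f\|_2^2=m\|f\|_2^2\quad(f\in\cH_m).
\end{equation}
Nelson's inequality \cite{Nelson}, \cite[Theorem 5.10]{Janson} states that
\begin{equation}\label{eq:nelson}
\|f\|_p\le(p-1)^{m/2}\|f\|_2\qquad(f\in\cH_m,\ p\ge2).
\end{equation}
It extends from real $f$ to complex vectors with entries in $\cH_m$, because the triangle inequality in $L^{p/2}$ gives
\begin{equation}\label{eq:mink}
\|(f_i)_i\|_p^2\le\sum_i\|f_i\|_p^2 .
\end{equation}

For vectors of polynomials $x=(x_i)_{i\le N}$ and $y=(y_\ell)_{\ell\le n}$, define
\[
(Uy)_i=\frac1{\sqrt N}\sum_\ell\partial^*_{i\ell}y_\ell,\qquad (Vx)_\ell=\frac1{\sqrt N}\sum_i\partial^*_{i\ell}x_i .
\]
These operators raise the degree by one. Their adjoints lower it by one and vanish on constants. Since $\xi_{i\ell}=\partial_{i\ell}^*+\partial_{i\ell}$,
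\begin{equation}\label{eq:split}
Wy=Uy+V^*y,\qquad W^\top x=Vx+U^*x .
\end{equation}

\begin{lem}\label{lem:ccr}
For $x\in\cH_m^N$ and deterministic complex matrices $\Gamma$ of size $n\times n$ and $\Theta$ with $n$ columns,
\begin{align}
\Big\|V^*\Gamma Vx-\frac{\Tr\Gamma}N\,x\Big\|_2&\le\frac mN\|\Gamma\|\,\|x\|_2,\label{eq:ccr}\\
\|\Theta Vx\|_2^2&\le\frac{\|\Theta\|_F^2+m\|\Theta\|^2}N\,\|x\|_2^2 .\label{eq:growth}
\end{align}
The same inequalities hold for $U$ acting on $\cH_m^n$, with $\Gamma$ of size $N\times N$ and $\Theta$ with $N$ columns.
\end{lem}

\begin{proof}
By the commutation relation,
\[
(V^*\Gamma Vx)_i=\frac1N\sum_{j,\ell,\ell'}\Gamma_{\ell\ell'}\partial_{i\ell}\partial^*_{j\ell'}x_j
=\frac{\Tr\Gamma}N\,x_i+\frac1N\sum_{j,\ell,\ell'}\Gamma_{\ell\ell'}\partial^*_{j\ell'}\partial_{i\ell}x_j .
\]
The last terms form a vector in $\cH_m^N$. By Cauchy--Schwarz, its inner product with any $x'\in\cH_m^N$ has modulus
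\[
\frac1N\Big|\sum_{i,j}\E\sum_{\ell,\ell'}(\partial_{i\ell}x_j)\,\Gamma_{\ell\ell'}\,\overline{\partial_{j\ell'}x'_i}\Big|
\le\frac{\|\Gamma\|}N\Big(\sum_{i,j,\ell}\|\partial_{i\ell}x_j\|_2^2\Big)^{1/2}\Big(\sum_{i,j,\ell'}\|\partial_{j\ell'}x'_i\|_2^2\Big)^{1/2}.
\]
By \eqref{eq:hermite}, the right side equals $\frac mN\|\Gamma\|\|x\|_2\|x'\|_2$. This proves \eqref{eq:ccr}, and \eqref{eq:growth} follows with $\Gamma=\Theta^*\Theta$. For $U$, exchange the roles of the two indices.
\end{proof}

\subsection{The approximate inverse}
The next proposition is the only estimate on $H$ that we need.

\begin{prop}\label{prop:inverse}
For each $\eta\in(0,1)$ there are $p>2$, $C$ and $N_0$ such that the following holds for $N\ge N_0$ and $n\le N/\eta$. Let $T$ be deterministic, let $s$ be $\eta$-stable, and let $v\in\R^N$ and $w\in\R^n$ be deterministic with norms at most $1/\eta$. There is a vector $x\in\C^N$, polynomial in $s$ and in the entries of $\Lambda(s)$ and $W$, such that
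\begin{equation}\label{eq:residual}
(H-\zeta(s))\,x=v-WTw+\eps,\qquad \|\eps\|_p\le\frac{C(1+\|T\|)}N .
\end{equation}
Moreover, for all deterministic $v'\in\R^N$ and $w'\in\R^n$ with norms at most $1/\eta$,
\begin{equation}\label{eq:isotropic}
\big\|v'^\top(x-sv)\big\|_p+\big\|w'^\top\big(T(w+W^\top x)-\Lambda(s)w\big)\big\|_p\le\frac{C(1+\|T\|)}{\sqrt N}.
\end{equation}
\end{prop}

\begin{proof}
Constants depend only on $\eta$. Write $\Lambda=\Lambda(s)$ and $\tau=\frac1N\Tr\Lambda$, so that $\zeta=\zeta(s)=\tau-1/s$. Since $s\Lambda=I-(I+sT)^{-1}$, both $\|\Lambda\|$ and $|\tau|$ are at most $C$. Define vectors $x^{(m)}\in\cH_m^N$ and $y^{(m)}\in\cH_m^n$ by
\begin{equation}\label{eq:recursion}
x^{(0)}=sv,\qquad y^{(0)}=\Lambda w,\qquad x^{(m+1)}=-sUy^{(m)},\qquad y^{(m+1)}=\Lambda Vx^{(m)} .
\end{equation}
Let $K=\lfloor\sqrt N\rfloor$, and put $x=\sum_{m=0}^Kx^{(m)}$ and $y=\sum_{m=0}^Ky^{(m)}$.

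\smallskip\noindent\emph{Decay of the terms.}
By \eqref{eq:growth}, in degrees at most $K$, the operator $sU$ multiplies squared $L^2$ norms by at most $|s|^2(1+K/N)$, and $\Lambda V$ by at most $|s|^{-2}(1-\eta+CK/N)$. These operators alternate in \eqref{eq:recursion}, and the product of the two factors is at most $1-\eta/2$ for large $N$. Choose $p>2$ so close to $2$ that $\theta=(p-1)^{1/2}(1-\eta/2)^{1/4}<1$. Then
\begin{equation}\label{eq:decay}
(p-1)^{m/2}\big(\|x^{(m)}\|_2+\|y^{(m)}\|_2\big)\le C\theta^m\qquad(m\le K+1).
\end{equation}

\smallskip\noindent\emph{Proof of \eqref{eq:residual}.}
Summing \eqref{eq:recursion} gives
\[
x+x^{(K+1)}=s(v-Uy),\qquad y+y^{(K+1)}=\Lambda(w+Vx).
\]
Combine these with \eqref{eq:split} and $T=(I+sT)\Lambda$. Since $U^*x^{(0)}=0$ and $V^*y^{(0)}=0$, we obtain
\begin{align*}
\eps_1&:=Wy-\zeta x-v=\sum_{m<K}(V^*\Lambda V-\tau)x^{(m)}-\tau x^{(K)}-s^{-1}x^{(K+1)},\\
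\eps_2&:=T(w+W^\top x)-y=sT\sum_{m<K}(I-U^*U)y^{(m)}+sTy^{(K)}+(I+sT)y^{(K+1)} .
\end{align*}
The identity in \eqref{eq:residual} holds with $\eps=\eps_1+W\eps_2$.

By \eqref{eq:ccr}, the operators $V^*\Lambda V-\tau$ and $I-U^*U$ have $L^2$ norm at most $Cm/N$ in degree $m$. By \eqref{eq:growth}, the two parts $U$ and $V^*$ of $W$ have $L^2$ norm at most $C$ in each degree up to $K+1$, and they change the degree by one. Applying \eqref{eq:nelson} and \eqref{eq:decay} to each term,
\[
\|\eps_1\|_p+\|\eps_2\|_p+\|W\eps_2\|_p\le C(1+\|T\|)\Big(\sum_{m<K}\frac mN\theta^m+\theta^K\Big)\le\frac{C(1+\|T\|)}N .
\]

\smallskip\noindent\emph{Proof of \eqref{eq:isotropic}.}
The two quantities to be bounded equal
\[
-s\sum_{m<K}v'^\top Uy^{(m)}\qquad\text{and}\qquad\sum_{m<K}w'^\top\Lambda Vx^{(m)}+w'^\top\eps_2 .
\]
Apply \eqref{eq:growth} to the row vectors $\Theta=v'^\top$ and $\Theta=w'^\top\Lambda$, and then use \eqref{eq:nelson} and \eqref{eq:decay}. The $m$th term of either sum has $L^p$ norm at most $C\theta^m\sqrt{(m+1)/N}$. Summing over $m$ completes the proof.
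\end{proof}

We apply the proposition conditionally on $(B,T)$, and pass to almost sure limits as follows. Suppose that $\Omega_d$ is an event determined by $(B,T)$ that almost surely holds for all large $d$. Suppose that on $\Omega_d$ a variable $X_d$ has conditional $L^p$ norm at most $CN^{-1/2}\log N$, with deterministic $C$ and $p>2$. Then $\prob(\Omega_d\cap\{|X_d|>\delta\})$ is summable for each $\delta>0$, so $X_d\to0$ almost surely. Below, $\Omega_d$ is the event that the stated bounds on $B,T,\zeta$ and the stability condition hold. Note that $\eta$ may always be decreased.

\subsection{Proof of the bulk law}
By \eqref{eq:block}, $M$ differs from $0\oplus H$ by a matrix of rank at most $2q$. By Assumption~\ref{ass:conv}(a), only $o(n)$ of the $t_\ell$ exceed $\log N$ in modulus. Setting these to zero changes $H$ by a matrix of rank $o(n)$. It does not change the limiting empirical law of the $t_\ell$, which is all that Lemma~\ref{lem:stable} uses for $z\in\C_+$. By interlacing, it thus suffices to show that the empirical spectral measure of $H$ tends to $\nu$ when $\|T\|\le\log N$.

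Fix $z\in\C_+$, and let $s=S(z)$ and $\zeta=\zeta(s)$. By Lemma~\ref{lem:stable}, $\zeta\to z$. Hence $\|R(\zeta)\|\le2/\Im z$ for large $d$, and $\|R(\zeta)-R(z)\|\to0$. Proposition~\ref{prop:inverse} with $v=v'=e_i$ and $w=0$ gives
\[
R(\zeta)_{ii}-s=e_i^\top(x-se_i)-e_i^\top R(\zeta)\eps ,
\]
and the right side has conditional $L^p$ norm at most $CN^{-1/2}\log N$. Averaging over $i$, we get $\frac1N\Tr R(z)\to S(z)$ almost surely. Convergence on a countable dense subset of $\C_+$ implies weak convergence to $\nu$. \qed

\subsection{No outliers for the noise block}
For the rest of this section, Assumptions~\ref{ass:meas}--\ref{ass:conv} are in force. In particular, $\|T\|\le C$.

\begin{lem}\label{lem:no-outliers}
Let $\mathcal K\subset\R\setminus\supp\nu$ be compact. Almost surely, $H$ has no eigenvalue in $\mathcal K$ for all large $d$.
\end{lem}

\begin{proof}
It suffices to treat a neighborhood of one point $z_0\in\mathcal K$. Let $s_0=S(z_0)$. By Lemma~\ref{lem:stable} and $\|T\|\le C$, the quantities in the definition of stability are Lipschitz in $s$ near $s_0$, uniformly in large $d$. So there are deterministic $\eta,\delta>0$ such that, for large $d$, every complex $s$ with $|s-s_0|\le2\delta$ is $\eta$-stable.

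Apply Proposition~\ref{prop:inverse} with $w=0$ and $v=e_1,\dots,e_N$. Take the resulting vectors $x$ and $\eps$ as the columns of matrices $P(s)$ and $E(s)$. Then
\[
(H-\zeta(s))P(s)=I+E(s).
\]
Each of the $N$ columns of $E(s)$ has conditional $L^p$ norm at most $C/N$. By \eqref{eq:mink}, that of $\|E(s)\|_F$ is at most $CN^{-1/2}$. As $E$ is holomorphic in $s$, Cauchy's formula gives
\[
\sup_{|s-s_0|\le\delta}\|E(s)\|_F\le\frac1\pi\int_0^{2\pi}\|E(s_0+2\delta e^{i\vartheta})\|_F\,d\vartheta .
\]
The supremum therefore also has conditional $L^p$ norm $O(N^{-1/2})$, and tends to zero almost surely. Once it is less than $1$, the matrix $I+E(s)$ is invertible for all $|s-s_0|\le\delta$, and hence so is $H-\zeta(s)$.

Choose $z_-<z_0<z_+$ so close to $z_0$ that they lie outside $\supp\nu$ and $|S(z_\pm)-s_0|\le\delta$. The function $\zeta$ is real and continuous on $[s_0-\delta,s_0+\delta]$, and $\zeta(S(z_\pm))\to z_\pm$ by Lemma~\ref{lem:stable}. For large $d$, its range on that interval thus contains a fixed neighborhood of $z_0$.
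\end{proof}

\subsection{Convergence of the reduced matrix}
Define the $q\times q$ matrix
\[
F_d(z)=BTB^\top-\beta^\top R(z)\beta .
\]

\begin{lem}\label{lem:reduced}
Let $\Delta$ be an open disc centered on $\R$ whose closure does not meet $\supp\nu$. Almost surely, $F_d\to F$ and $F_d'\to F'$ locally uniformly on $\Delta$.
\end{lem}

\begin{proof}
Each row $w$ of $B$, viewed as a vector in $\R^n$, satisfies $|w|^2\le\frac\lambda N\sum_\ell|r_\ell|^2$. The corresponding column of $\beta$ is $WTw$, and conditionally on $(B,T)$ its squared length has the law of $|Tw|^2\chi_N^2/N$. By the law of large numbers, $\|B\|$ and $\|\beta\|$ are eventually bounded by a deterministic constant. By Lemma~\ref{lem:no-outliers}, the $F_d$ are then eventually holomorphic and uniformly bounded on $\Delta$. By Vitali's theorem, it suffices to show that $F_d(z)\to F(z)$ almost surely for each fixed $z\in\C_+$.

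Let $s=S(z)$, let $w,w'$ be two rows of $B$, and apply Proposition~\ref{prop:inverse} with $v=0$. Since $\zeta(s)\to z$ and $|\eps|\to0$, we have, in Euclidean norm,
\[
x=R(\zeta(s))(\eps-WTw)=-R(z)WTw+o(1).
\]
By \eqref{eq:isotropic}, the entry of $F_d(z)$ given by these two rows is
\[
w'^\top Tw-(WTw')^\top R(z)WTw=w'^\top T(w+W^\top x)+o(1)=w'^\top\Lambda(s)w+o(1).
\]
That is, almost surely,
\[
F_d(z)=\frac\lambda N\sum_{\ell=1}^n\frac{t_\ell}{1+st_\ell}\,r_\ell r_\ell^\top+o(1).
\]
The summands are i.i.d.\ with uniformly bounded fourth moments. By Assumption~\ref{ass:conv}(c) they converge in law to $\frac t{1+st}rr^\top$, so their means converge too. The law of large numbers and \eqref{eq:scaled} give $F_d(z)\to F(z)$.
\end{proof}

\subsection{Proof of the outlier count}
Let $\Delta_0$ be the closed disc with diameter $[a,b]$. For nonreal $z$ and nonzero $u\in\C^q$,
\[
\Im\big[u^*(zI_q-F(z))u\big]=|u|^2\Im z+\lambda\phi\,\Im S(z)\;\E\Big[\frac{t^2\,|r^\top u|^2}{|1+S(z)t|^2}\Big]\neq0,
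\]
because $\Im S(z)$ has the sign of $\Im z$. So $\det(zI_q-F(z))$ has only real zeros. In particular, it has none on the boundary of $\Delta_0$. By Schur's formula,
\[
\det(z-M)=\det(z-H)\,\det(zI_q-F_d(z)).
\]
For large $d$, the first factor has no zero in $\Delta_0$, by Lemma~\ref{lem:no-outliers}. By Lemma~\ref{lem:reduced} on a slightly larger disc and Rouch\'e's theorem, the second factor has as many zeros in $\Delta_0$ as $\det(zI_q-F(z))$, counted with multiplicity. \qed

\subsection{Proof of the eigenvector equations}
Let $z$ and $\delta$ be as in Theorem~\ref{thm:outliers}. The count just proved, applied to $[z-\delta/j,z+\delta/j]$ for $j=1,2,\dots$, shows that all eigenvalues of $M$ in $[z-\delta,z+\delta]$ tend to $z$. Let $z_d$ be one of them, with unit eigenvector $v^{(d)}$, and put $u=L^\top v^{(d)}$ and $u_\perp=L_\perp^\top v^{(d)}$. The second block row of \eqref{eq:block} gives $u_\perp=-R(z_d)\beta u$. The first block row and the identity $F_d'=-\beta^\top R^2\beta$ then give
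\[
(z_dI_q-F_d(z_d))u=0,\qquad 1=|u|^2+|u_\perp|^2=|u|^2-u^\top F_d'(z_d)u .
\]
Since $|u|\le1$, Lemma~\ref{lem:reduced} lets us replace $z_d$, $F_d(z_d)$ and $F_d'(z_d)$ by $z$, $F(z)$ and $F'(z)$. The errors tend to zero uniformly in the eigenpair. This completes the proof of Theorem~\ref{thm:limit}, and hence of Theorems~\ref{thm:bulk} and~\ref{thm:outliers}. \qed

\section{Convergent summary statistics}

\subsection{Checking Assumption~\ref{ass:conv}}
The second part of the next lemma follows the argument of \cite[Lemma 3.1]{BGHJ}.

\begin{lem}\label{lem:check}
Suppose that Assumption~\ref{ass:meas} holds and $\bfGd\to\bfG$.
\begin{enumerate}
\item If the $h_j$ are continuous, or if $\bfG$ is invertible, then Assumptions~\ref{ass:conv}(a) and (c) hold.
\item If the $h_j$ are uniformly continuous and $\|\bfGd-\bfG\|=o(1/\log d)$, then Assumption~\ref{ass:conv}(b) holds as well.
\end{enumerate}
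\end{lem}

\begin{proof}
By the law of large numbers, (c) implies (a). Put
\[
a_\bfG=\sqrt\bfG\,r_\bfG=\bfG e_{\cC+J}+\lambda^{-1/2}\sqrt\bfG\,g ,
\]
so that $f_\bfG=h_J(a_\bfG)$. For continuous $h_j$, the convergence in (c) holds pointwise in $(J,g)$. If $\bfG$ is invertible, the conditional density of $a_{\bfGd}$ given $J$ converges pointwise to that of $a_\bfG$. By Scheff\'e's lemma, $(J,a_{\bfGd})$ converges in total variation, and hence so does $(f_{\bfGd},a_{\bfGd})$. Since $r_{\bfGd}=(\bfGd)^{-1/2}a_{\bfGd}$, this gives (c).

For the second part, $D_{\ell\ell}$ is $h_J(a_{\bfGd})$ evaluated at $J=J_\ell$ and $g=L^\top Z_\ell$. Almost surely, $\max_\ell|L^\top Z_\ell|=O(\sqrt{\log d})$. Also $\|\sqrt{\bfGd}-\sqrt\bfG\|\le\|\bfGd-\bfG\|^{1/2}$. Replacing $\bfGd$ by $\bfG$ therefore changes $D_{\ell\ell}$ by $o(1)$, uniformly in $\ell$. The new value has law $\rho_\bfG$, so it lies in $\supp\rho_\bfG$ almost surely.
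\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logistic}]
The functions in \eqref{eq:logistic} are bounded and Lipschitz. Apply Lemma~\ref{lem:check} and Theorem~\ref{thm:limit}.
\end{proof}

\subsection{Assumption~\ref{ass:conv}(c) cannot be dropped}\label{sec:counter}
Take $k=1$, $\mu_1=0$, $\lambda=1$, $\cC=2$ and $\bfx=(e_1,e_2/d)$. Then $\bfGd=\diag(1,d^{-2},0)$ tends to $\bfG=\diag(1,0,0)$. Let $c$ be the median of $|g_1|$, and set
\[
h_1(a)=\begin{cases}1+\mathbf 1\{|a_1|>c\}&\text{if }a_2=0,\\ 1+\mathbf 1\{a_1>0\}&\text{if }a_2\ne0.\end{cases}
\]
Both $f_{\bfGd}$ and $f_\bfG$ are uniform on $\{1,2\}$. So Assumptions~\ref{ass:meas}, \ref{ass:bdd} and \ref{ass:conv}(a)--(b) hold, as do Assumptions 1--3 of \cite{BGHJ}.

Almost surely, $M$ equals the matrix built from the parameter $(e_1,0)$ and the weight function $1+\mathbf 1\{a_1>0\}$. That model has constant summary statistics and the same effective bulk. Its weight depends only on the sign of $g_1$, so \eqref{eq:scaled} gives $zI_q-F(z)=-I_q/S(z)$. By Theorem~\ref{thm:outliers}, any compact interval outside $\supp\nu_\bfG$ eventually contains no eigenvalue of $M$.

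On the other hand, the matrix $F$ computed from $h_1$ at $\bfG$ is diagonal, with
\[
F_{11}(z)=\E\Big[\frac{f_\bfG\,g_1^2}{1+S(z)f_\bfG/\phi}\Big],\qquad f_\bfG=1+\mathbf 1\{|g_1|>c\}.
\]
Here $H$ is a sum, with coefficients $1$ and $2$, of two Wishart matrices with about $n/2$ samples each. For $\phi>2$, the Marchenko--Pastur law and Weyl's inequalities place $\supp\nu_\bfG$ between the two numbers $3(2^{-1/2}\pm\phi^{-1/2})^2$. Both tend to $3/2$ as $\phi\to\infty$. Now $z_*=\E[f_\bfG\,g_1^2]>3/2$. On a small fixed interval around $z_*$, the function $S$ thus stays bounded as $\phi\to\infty$, and $F_{11}\to z_*$ uniformly. For large $\phi$, the function $z-F_{11}(z)$ changes sign on this interval. So $\cZ_\bfG$ contains a point that no eigenvalue of $M$ approaches.

\begin{thebibliography}{99}

\bibitem{BS98} Z.~D. Bai and J.~W. Silverstein. No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 26 (1998), 316--345.

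\bibitem{BCSV} A.~S. Bandeira, G. Cipolloni, D. Schr\"oder and R. van Handel. Matrix concentration inequalities and free probability II. Two-sided bounds and applications. arXiv:2406.11453.

\bibitem{BKNPW} A.~S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982.

\bibitem{BGHJ} G. Ben Arous, R. Gheissari, J. Huang and A. Jagannath. Local geometry of high-dimensional mixture models: Effective spectral theory and dynamical transitions. arXiv:2502.15655.

\bibitem{BCG} C. Bordenave, D. Chafa\"{\i} and D. Garc\'{\i}a-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. \emph{Probab. Theory Related Fields} 182 (2022), 1163--1181.

\bibitem{BC} C. Bordenave and B. Collins. Eigenvalues of random lifts and polynomials of random permutation matrices. \emph{Ann. of Math.} 190 (2019), 811--875.

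\bibitem{Haagerup} U. Haagerup. On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables. In \emph{Free Probability Theory}, Fields Inst. Commun. 12 (1997), 127--148.

\bibitem{Janson} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017), 257--352.

\bibitem{KZM} F. Kova\v{c}evi\'c, Y. Zhang and M. Mondelli. Spectral estimators for multi-index models: Precise asymptotics and optimal weak recovery. arXiv:2502.01583.

\bibitem{KMP} F. Krzakala, P. Mergny and V. Piccolo. Spectral phase transitions in Gaussian multi-index models. arXiv:2608.12183.

\bibitem{Lehner} F. Lehner. Computing norms of free operators with matrix coefficients. \emph{Amer. J. Math.} 121 (1999), 453--486.

\bibitem{LL} Y.~M. Lu and G. Li. Phase transitions of spectral initialization for high-dimensional non-convex estimation. \emph{Inf. Inference} 9 (2020), 507--541.

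\bibitem{MP} V.~A. Marchenko and L.~A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.} 1 (1967), 457--483.

\bibitem{MM} M. Mondelli and A. Montanari. Fundamental limits of weak recovery with applications to phase retrieval. \emph{Found. Comput. Math.} 19 (2019), 703--773.

\bibitem{MW} A. Montanari and Z. Wang. Phase transitions for feature learning in neural networks. arXiv:2602.01434.

\bibitem{Nelson} E. Nelson. The free Markoff field. \emph{J. Funct. Anal.} 12 (1973), 211--227.

\bibitem{Papyan} V. Papyan. Measurements of three-level hierarchical structure in the outliers in the spectrum of deepnet Hessians. In \emph{Proceedings of ICML}, 2019.

\bibitem{Peche} S. P\'ech\'e. Limiting ESD for a weighted sample covariance matrix. arXiv:2610.40368.

\bibitem{SBL} L. Sagun, L. Bottou and Y. LeCun. Eigenvalues of the Hessian in deep learning: Singularity and beyond. arXiv:1611.07476.

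\bibitem{SB} J.~W. Silverstein and Z.~D. Bai. On the empirical distribution of eigenvalues of a class of large dimensional random matrices. \emph{J. Multivariate Anal.} 54 (1995), 175--192.

\bibitem{SC} J.~W. Silverstein and S.-I. Choi. Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54 (1995), 295--309.

\end{thebibliography}
\end{document}
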